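\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\GSpin}{{\rm GSpin}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tH}{\widetilde{H}}
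\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\tsi}{\tilde{\sigma}}
\newcommand{\eps}{\varepsilon}

\title{Gross--Prasad branching laws for metaplectic orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching laws, covering groups, Gross--Prasad conjecture, supercuspidal representations, Bruhat--Tits buildings}

\begin{document}

\begin{abstract}
Let $F$ be a $p$-adic field with $p$ odd. For every $n$ we consider restriction from a tame $N$-fold metaplectic cover of $\SO_n(F)$ to the cover of $\SO_{n-1}(F)$. We prove that Waldspurger's integral formula gives the multiplicities of all genuine tempered representations. When $N$ is a prime power and $\mu_{2N}\subset F$, we prove that all genuine supercuspidal representations satisfy multiplicity one and the root number dichotomy of Gross and Prasad. When $\mu_8\subset F$, we deduce the uniform multiplicity suggested by Patel and Prasad for the twofold cover of $\GSpin_n(F)$ in the case of supercuspidal packets, and show that it fails for principal series.
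\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, with $p$ odd, whose residue field has $q$ elements. Let $V$ be a quadratic space over $F$ of dimension $n\geq 3$, and let $W$ be the orthogonal complement of an anisotropic vector $v$. We assume that $W$ is not a hyperbolic plane, and write $G=\SO(V)$ and $H=\SO(W)$ for the groups of $F$-points. For irreducible representations $\pi$ of $G$ and $\sigma$ of $H$, the number
\[
m(\pi,\sigma)=\dim\Hom_H(\pi,\sigma)
\]
is at most $1$ \cite{AGRS,W3}. For tempered $\pi$ and $\sigma$, Waldspurger expressed it as an integral of germs of characters \cite{W1,W2}. From this he derived the conjecture of Gross and Prasad \cite{GP,GGP}, which determines $m(\pi,\sigma)$ by root numbers \cite{W4}.

Patel and Prasad \cite{PP} asked what becomes of these results on metaplectic covers. They treated the twofold cover of $\GL_2(F)=\GSpin_3(F)$, and Patel \cite{Pat2} treated a form of the case $n=4$. Multiplicity one fails in both cases. For odd $p$ the number that replaces $1$ is $2$ or $4$, and it is suggested in \cite[\S1]{PP} that a uniform multiplicity of this kind might hold for the twofold cover of $\GSpin_n(F)$ for all $n$.

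Here we take up the problem for arbitrary $n$. Let $N$ divide $q-1$, and let $\tG\supset\tH$ be the inverse images of $G\supset H$ in the $N$-fold metaplectic cover of $\SL(V)$. For genuine representations put $m(\tpi,\tsi)=\dim\Hom_{\tH}(\tpi,\tsi)$. Our first theorem applies to all of these covers.

\begin{theorem}\label{thm1}
Let $\tpi$ and $\tsi$ be irreducible genuine tempered representations of $\tG$ and $\tH$. Then $\Ext^i_{\tH}(\tpi,\tsi)=0$ for $i>0$, and $m(\tpi,\tsi)$ is finite and is given by
\begin{equation}\label{formula}
m(\tpi,\tsi)=\sum_{T\in\mathcal T}\frac{1}{|W(H,T)|}\int_T c_{\tpi}(\tilde t)\,c_{\tsi^\vee}(\tilde t)\,D^H(t)\,dt .
\end{equation}
Here $\tilde t$ is any lift of $t$, and the remaining notation is Waldspurger's, recalled in \S\ref{linear}.
\end{theorem}

The proof writes $m(\tpi,\tsi)$ as a finite linear combination of multiplicities for the linear groups (Theorem \ref{comparison}). For principal series of split groups the answer grows exponentially with $n$ when $N>2$. For supercuspidal representations, on the other hand, the whole of the Gross--Prasad conjecture survives. To state this, recall that the cover has a canonical splitting $s_L$ over the stabilizer $G_L$ of any lattice $L\subset V$.

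\begin{theorem}\label{thm2}
Suppose that $N$ is a prime power and that $2N$ divides $q-1$.
\begin{enumerate}
\item There is a unique bijection $\pi\mapsto\tpi$ from the irreducible supercuspidal representations of $G$ to the irreducible genuine supercuspidal representations of $\tG$ such that $\tpi\circ s_L\cong\pi|_{G_L}$ for every lattice $L$. The same holds for $H$.
\item For supercuspidal $\pi$ and $\sigma$ we have $m(\tpi,\tsi)=m(\pi,\sigma)$. Hence $m(\tpi,\tsi)\leq1$, with equality exactly when the enhanced Langlands parameter of $(\pi,\sigma)$ satisfies the root number condition of Gross and Prasad.
\item Let $\GL(X)\times\SO(V_0)$ and $\GL(X')\times\SO(W_0)$ be Levi subgroups of $G$ and $H$, where $V_0$ and $W_0$ are not hyperbolic planes. Let $\pi_0,\sigma_0$ be irreducible supercuspidal representations of $\SO(V_0),\SO(W_0)$, and let $\tilde\tau,\tilde\tau'$ be irreducible genuine tempered representations of $\widetilde{\GL}(X),\widetilde{\GL}(X')$. Then the induced representations satisfy
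\[
m(\tilde\tau\rtimes\tpi_0,\ \tilde\tau'\rtimes\tsi_0)=w(\tilde\tau)\,w(\tilde\tau')\,m(\pi_0,\sigma_0).
\]
Here $w$ is the dimension of the space of Whittaker functionals, and $m(\pi_0,\sigma_0)\in\{0,1\}$ is the Bessel multiplicity for the linear groups.
\end{enumerate}
\end{theorem}

The twofold cover of $\GSpin(V)$ is obtained from the case $N=4$ by means of a Heisenberg group (Section \ref{gspin}). This gives the following answer to the suggestion of Patel and Prasad.

\begin{theorem}\label{thm3}
Suppose that $n\geq5$ and that $8$ divides $q-1$. Consider genuine representations of $\widetilde{\GSpin}(V)$ and $\widetilde{\GSpin}(W)$ on which the central subgroup $F^\times$ acts trivially.
\begin{enumerate}
\item If $\Omega$ and $\Omega'$ are irreducible and supercuspidal, then $m(\Omega,\Omega')\leq|F^\times/F^{\times2}|=4$.
\item Let $\varphi,\varphi'$ be parameters for $G,H$ whose Vogan packets consist of supercuspidal representations, and let $\Omega_\varphi,\Omega_{\varphi'}$ be the packets defined in \eqref{packet}. Then
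\[
\sum_\alpha m\big(\Omega_\varphi(V_\alpha),\Omega_{\varphi'}(W_\alpha)\big)=|F^\times/F^{\times2}|,
\]
where $(V_\alpha,W_\alpha)$ runs over the relevant pure inner forms of $(V,W)$.
\item If $V$ and $W$ are split, there are irreducible summands $\Omega,\Omega'$ of unitary principal series with $m(\Omega,\Omega')\geq2^{n-3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We prove nothing when $p$ divides $2N$, and we do not obtain the dichotomy when $\mu_{2N}\not\subset F$. That $N$ is a prime power is used only for the surjectivity of $\pi\mapsto\tpi$. The statements that mention parameters rest, like \cite{W4}, on the local Langlands correspondence for the linear groups and its usual properties \cite{Art}. Nothing else depends on it.
\end{remark}

The proofs have three steps.
\begin{enumerate}
\item On a certain open invariant set $G^\flat$ of compact elements the cover has a canonical section. Along this section every genuine character is a combination of characters of $G$.
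\item For tempered representations, $m(\tpi,\tsi)$ is a limit of Euler characteristics on the building of $H$. Elements outside $G^\flat$ contribute nothing to them.
\item A supercuspidal character vanishes on the compact elements outside $G^\flat$, which allows us to construct $\tpi$ from $\pi$. To see that no genuine supercuspidal representation is missed, we reduce it modulo the prime $\ell$ dividing $N$. It then becomes a representation of the linear group.
\end{enumerate}

Section 2 collects the known results that we need. Sections 3 and 4 contain the first step, and Section 5 contains the second step and the proof of Theorem \ref{thm1}. The correspondence is constructed in Section 6. Theorems \ref{thm2} and \ref{thm3} are completed in Sections 7 and 8.

We end with some words on earlier work. As far as we know, the only law of Gross--Prasad type previously proved for a nonlinear cover of a classical group of arbitrary rank is the Fourier--Jacobi case for the twofold cover of $\Sp_{2m}(F)$, obtained through the theta correspondence \cite{Ato}. For $N=1$, the vanishing of Ext in Theorem \ref{thm1} is due to R.~Chen \cite{Ch}. The idea of defining $\tpi$ by inducing the same representation of a compact subgroup is taken from \cite[\S8]{PP}, where it is carried out for $\SL_2(F)$ using Manderscheid's exhaustion theorem \cite{Man}. Other exhaustion theorems for covers are known in depth zero \cite{HW}, for the twofold cover of $\Sp_{2m}(F)$ with $p$ large \cite{LM}, and for $\GL_m(F)$ \cite{Zou}.

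\section{Preliminaries}

\subsection{The cover}
Let $\OO$ be the ring of integers of $F$, $\varpi$ a uniformizer and $k$ the residue field. Fix an embedding $\mu_N\subset\C^\times$. A representation is genuine if $\mu_N$ acts through this embedding. The inverse image of a subgroup $M$ in $\widetilde{\SL}(V)$ is written $\widetilde M$. Since $p\nmid N$, every pro-$p$ subgroup $U$ of $\SL(V)$ lifts uniquely to the cover. We identify $U$ with its lift and write $e_U$ for averaging over it. Unipotent subgroups lift in the same way.

We use the following facts from \cite[\S0.1]{KP}. The group $\GL(V)$ acts on $\widetilde{\SL}(V)$ by conjugation. For diagonal matrices $d\in\GL(V)$ and $t\in\SL(V)$,
\begin{equation}\label{comm}
d\,\tilde t\,d^{-1}=\prod_i(d_i,t_i)_N\cdot\tilde t ,
\end{equation}
where $(\ ,\ )_N$ is the Hilbert symbol, suitably normalized. For each lattice $L$ the cover has a splitting $s_L$ over $\SL(L)$. This splitting is unique, because $\SL(L)$ is generated by pro-$p$ subgroups. In particular, conjugation by $g$ carries $s_L$ to $s_{gL}$. The covers and splittings are compatible with the inclusion $\SL(W)\subset\SL(V)$.

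Let $g$ be an automorphism of a finite $\OO$-module $A$. We define its characteristic polynomial and its determinant as the products of those on the $k$-vector spaces $\varpi^iA/\varpi^{i+1}A$. Both are multiplicative in exact sequences. The next lemma is a form of the description of the tame cover by determinant lines; compare \cite{ADK}.

\begin{lemma}\label{split}
There is a surjective homomorphism $\chi:k^\times\to\mu_N$ such that, for lattices $L\subset L'$ and $g\in\SL(L)\cap\SL(L')$,
\[
s_{L'}(g)=\chi\big(\det(g\mid L'/L)\big)\,s_L(g).
\]
\end{lemma}

\begin{proof}
Put $\chi(a)=(\varpi,a)_N^{-1}$. Choose a basis of $L$ in which $L'=dL$ with $d={\rm diag}(\varpi^{-a_i})$. For diagonal $g$ the formula follows from \eqref{comm}. The ratio of the two sides is a character of $\SL(L)\cap\SL(L')$ of order prime to $p$. This group is generated by its diagonal and elementary matrices, and the latter lie in pro-$p$ subgroups. So the ratio is trivial.
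\end{proof}

Note that $\chi(-1)=1$ if and only if $2N$ divides $q-1$.

\subsection{Resolutions on buildings}
Let $\B$ be a convex subcomplex of the Bruhat--Tits building of a reductive $p$-adic group. Let $(e_x)$ be idempotent endomorphisms of a vector space $Y$, indexed by the vertices of $\B$. Assume that
\begin{enumerate}
\item[(a)] $e_x$ and $e_y$ commute if $x$ and $y$ are adjacent;
\item[(b)] $e_xe_ze_y=e_xe_y$ if $z$ is adjacent to $x$ and lies in the smallest convex subcomplex containing $x$ and $y$.
\end{enumerate}
For a cell $\Delta$, let $e_\Delta$ be the product of the $e_x$ over its vertices. For a subcomplex $\Sigma$, let $Y_\Sigma=\sum_{x\in\Sigma}e_xY$.

\begin{theorem}[Meyer--Solleveld {\cite[\S2]{MS}}]\label{MS}
If $\Sigma\subset\B$ is a convex subcomplex, then the cellular chain complex $\bigoplus_{\Delta\subset\Sigma}e_\Delta Y$ is a resolution of $Y_\Sigma$. If $\Sigma$ is also finite, then $\sum_{\Delta\subset\Sigma}(-1)^{\dim\Delta}e_\Delta$ is the identity on $Y_\Sigma$.
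\end{theorem}

In \cite{MS} the idempotents are given on the whole building; to reduce to that case put $e_x=0$ outside $\B$.

We shall always take $e_x=e_{U_x}$ for pro-$p$ groups $U_x$ with two properties: $U_xU_y$ is a pro-$p$ group in situation (a), and $U_z\subset U_xU_y$ in situation (b). These imply (a) and (b) on representations of the cover as well. Indeed, an equation $u_z=u_xu_y$ takes place in the pro-$p$ group $U_xU_z$, so it remains true for the lifts.

\subsection{Waldspurger's formula}\label{linear}
Consider the orthogonal decompositions $W=W'\oplus W''$ in which $\dim W'$ is even, possibly $0$, and $\SO(W'')$ and $\SO(W''\oplus Fv)$ are quasi-split. Let $\mathcal T$ represent the $H$-conjugacy classes of anisotropic maximal tori $T$ of the groups $\SO(W')$. Each $T$ has volume $1$, $W(H,T)$ is its Weyl group in $H$, and $D^H$ is the Weyl discriminant. For $t\in T$ in general position, $c_\pi(t)$ is the coefficient of a regular nilpotent orbit in the local expansion of the character of $\pi$ at $t$, and similarly for $c_\sigma(t)$. The orbits and measures are chosen as in \cite{W1}. The main theorem of \cite{W2} is that \eqref{formula} holds when $N=1$.

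A representation of $\tG$ of finite length is tempered if its matrix coefficients are $O\big(\Xi_G(g)(1+\log\|g\|)^d\big)$ for some $d$, where $\Xi_G$ is Harish-Chandra's function. We shall need the estimate
\begin{equation}\label{Xi}
\int_H\Xi_G(h)\,\Xi_H(h)\,(1+\log\|h\|)^d\,dh<\infty\qquad\text{for all }d,
\end{equation}
for which see \cite{II,W2}.

\section{Residually elliptic elements}

An element $g\in G$ is compact if it lies in a compact subgroup. Its characteristic polynomial then has coefficients in $\OO$, and we call the reduction the residual polynomial of $g$. For a monic polynomial $Q$ over $k$ with $Q(0)\neq0$, let $Q^*$ be the monic polynomial with the inverse roots.

\begin{definition}
A compact element is residually elliptic if $Q=Q^*$ for every irreducible factor $Q$ of its residual polynomial. The set of these elements is denoted by $G^\flat$. For a subgroup $M$ of $G$ we put $M^\flat=M\cap G^\flat$.
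\end{definition}

The set $G^\flat$ is open, closed and invariant under conjugation.

\begin{proposition}\label{section}
There is a section $\eps:G^\flat\to\tG$ with the following properties.
\begin{enumerate}
\item It commutes with inversion and with conjugation by $G$.
\item Let $U$ be a normal pro-$p$ subgroup of a compact subgroup $C\subset G$. If $g\in C^\flat$ and $u\in U$, then $gu\in G^\flat$ and $\eps(gu)=\eps(g)u$.
\item If $2N$ divides $q-1$, then $\eps(g)=s_L(g)$ for every lattice $L$ stable under $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g\in G^\flat$, and choose a $g$-stable lattice $L$ contained in its dual $L^\#$. Let $d(g,L)$ be the multiplicity of $-1$ as an eigenvalue of $g$ on $L^\#/L$. Put
\[
\eps(g)=\chi(-1)^{\lfloor d(g,L)/2\rfloor}\,s_L(g).
\]
To see that this does not depend on $L$, it is enough to compare two choices $L\subset L'$. Let $a$ be the multiplicity of the eigenvalue $-1$ on $L'/L$. Every irreducible factor $Q$ of the characteristic polynomial on $L'/L$ satisfies $Q=Q^*$. So the eigenvalues other than $\pm1$ come in inverse pairs, and $\det(g\mid L'/L)=(-1)^a$. Since $L^\#/L'^\#$ is dual to $L'/L$, we also have $d(g,L)=d(g,L')+2a$. By Lemma \ref{split}, the two choices give the same value.

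Properties (1) and (3) are now clear. For (2), take $L$ stable under $C$. A normal pro-$p$ subgroup acts trivially on every simple smooth $k[C]$-module. Hence $g$ and $gu$ have the same characteristic polynomials on $L/\varpi L$ and on $L^\#/L$. Finally, $s_L(gu)=s_L(g)u$.
\end{proof}

Now let $t\in G$ be compact but not residually elliptic. By Hensel's lemma, $V=\bigoplus_QV_Q$, where $Q$ runs over the irreducible factors of the residual polynomial, and the projections belong to $\OO[t]$. The space $V_Q$ pairs nontrivially only with $V_{Q^*}$. Choose $Q\neq Q^*$ and write
\begin{equation}\label{decomp}
V=X\oplus V_0\oplus X^*,\qquad X=V_Q,\quad X^*=V_{Q^*},
\end{equation}
where $V_0$ is the sum of the other summands. The spaces $X$ and $X^*$ are totally isotropic. The stabilizer $M_t=\GL(X)\times\SO(V_0)$ of \eqref{decomp} is a Levi subgroup containing $t$.

If $t\in\SO(W')$ for a subspace $W'$, then $X\oplus X^*\subset W'$. In that case every maximal torus of $\SO(W')$ through $t$ contains the centre of $\GL(X)$. It follows that
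\begin{equation}\label{tori}
T\subset H^\flat\qquad\text{for all }T\in\mathcal T .
\end{equation}

\begin{lemma}\label{trace}
Let $t$ be as above. Let $U$ be a pro-$p$ subgroup of $G$ and $U'$ an open normal subgroup of $U$. Suppose that $t$ normalizes both and that $U\cap M_t\subset U'$. Let $Y$ be a finite dimensional representation of the group generated by $\tilde t$ and $U$, trivial on $U'$. Then
\[
\tr(\tilde t\mid Y)=\tr(\tilde t\mid Y^U).
\]
\end{lemma}

\begin{proof}
Let $s$ be the part of order prime to $p$ in the topological Jordan decomposition of $t$. It is a limit of powers of $t$, and its centralizer preserves each $V_Q$. A coset in $U/U'$ fixed by $t$ is fixed by $s$. By coprime action it contains an element fixed by $s$, and this element lies in $U\cap M_t\subset U'$.

Thus $t$ has no nontrivial fixed point on $U/U'$, and $u\mapsto t^{-1}utu^{-1}$ is a bijection of $U/U'$. So all the operators $\tilde tu$ on $Y$, for $u\in U$, are conjugate to $\tilde t$. Now average their traces.
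\end{proof}

\section{Genuine characters and linear characters}

Let $M$ be the group of $F$-points of a connected reductive subgroup of $G$. For a genuine representation $\tpi$ of $\widetilde M$ of finite length, define
\[
\theta_{\tpi}(f)=\tr\int_{M^\flat}f(g)\,\tpi(\eps(g))\,dg,\qquad f\in C_c^\infty(M^\flat).
\]
By Proposition \ref{section}, this is an $M$-invariant distribution on $M^\flat$. For a representation $\pi$ of $M$, we write $\theta_\pi$ for the restriction of its character to $M^\flat$.

\begin{proposition}\label{linearize}
The distribution $\theta_{\tpi}$ is a finite linear combination $\sum a_i\theta_{\pi_i}$, where the $\pi_i$ are irreducible tempered representations of $M$.
\end{proposition}

\begin{proof}
We may assume that $\tpi$ is irreducible. On the building of $M$ take the groups $U_\Delta=U_\Delta^{(e)}$ of Schneider and Stuhler. They have the two properties stated after Theorem \ref{MS}; see \cite[Ch.~I]{SS} and \cite{MS}. Choose the level $e$ so large that $\tpi^{U_x}\neq0$ for some vertex $x$. Let $\mathcal V$ be the set of irreducible representations of $M$ that have a nonzero $U_x$-fixed vector for some vertex $x$.

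Suppose that $f\in C_c^\infty(M^\flat)$ is supported in a compact open subgroup $K$. For a finite convex $K$-stable subcomplex $\Sigma$, put
\[
f_\Sigma=\sum_{\Delta\subset\Sigma}(-1)^{\dim\Delta}\,({\rm or}_\Delta\cdot f|_{K_\Delta})*e_{U_\Delta}.
\]
Here $K_\Delta$ is the stabilizer of $\Delta$ in $K$, and ${\rm or}_\Delta$ is its orientation character. By Proposition \ref{section}(2), applied to $K_\Delta U_\Delta$, the function $f_\Sigma$ is supported in $M^\flat$.

For large $\Sigma$, the image of the operator defining $\theta_{\tpi}(f)$ lies in $\tpi_\Sigma$. As in \cite{MS}, we can then compute its trace on the resolution of Theorem \ref{MS}. Using Proposition \ref{section}(2) again, we get
\begin{equation}\label{hopf}
\theta_{\tpi}(f)=\theta_{\tpi}(f_\Sigma)\qquad\text{for all large }\Sigma .
\end{equation}
The same holds for each $\pi\in\mathcal V$.

There are finitely many $M$-orbits of cells $\Delta$, and $U_\Delta$ has finite index in the maximal compact subgroup of the stabilizer of $\Delta$. So, up to conjugation, the terms of all the functions $f_\Sigma$ lie in one finite dimensional space. By \eqref{hopf}, the $\theta_\pi$ with $\pi\in\mathcal V$ therefore span a finite dimensional space. Let $\theta_1,\dots,\theta_m$ be a basis of it.

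We claim that $\theta_{\tpi}$ lies in this space. It is enough to show that $\theta_{\tpi}(f)=0$ whenever all $\theta_i(f)=0$. Write $f$ as a sum of functions supported in compact open subgroups, and replace each of them as in \eqref{hopf}. We obtain $f'\in C_c^\infty(M^\flat)$ with $\theta_{\tpi}(f')=\theta_{\tpi}(f)$ and all $\theta_i(f')=0$. Then $f'$ has trace $0$ on every $\pi\in\mathcal V$. It also has trace $0$ on every irreducible $\pi\notin\mathcal V$, because each $e_{U_\Delta}$ kills such a representation. By Kazhdan's density theorem \cite[Theorem 0]{Kaz}, every invariant distribution vanishes on $f'$. This proves the claim.

Finally, every character of $M$ is a combination of characters of standard modules. On compact elements, a standard module has the same character as the tempered representation obtained by removing the unramified twist from its inducing datum.
\end{proof}

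\section{Restriction of tempered representations}

In this section $\tpi$ and $\tsi$ are genuine tempered representations of finite length of $\tG$ and $\tH$. The case $N=1$ is allowed. Put $\Pi=\tpi\otimes\tsi^\vee$. The diagonal action of $\tH$ on $\Pi$ factors through $H$, and $\Ext^i_{\tH}(\tpi,\tsi)=\Ext^i_H(\Pi,\C)$ for all $i\geq0$.

\subsection{A resolution on the building of $H$}
Let $\B$ be the simplicial complex whose vertices are the lattices $L\subset W$ with $L\subset L^\#\subset\varpi^{-1}L$, and whose simplices are the chains of such lattices. Its points are the self-dual lattice functions on $W$, and it is a subdivision of the building of $H$; see \cite{BS}. The group $H$ has finitely many orbits of simplices. The stabilizer $H_\Delta$ of a simplex is compact and open, and fixes $\Delta$ pointwise.

Let $F'/F$ be the unramified quadratic extension. The building of the unitary group of $W\otimes F'$ has the same description by lattices, with no subdivision, and $\B$ is its set of Galois fixed points. Thus $\B$ is a convex subcomplex of a Bruhat--Tits building.

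By adding the unique self-dual lattice function on $Fv$, we regard a point $x\in\B$ as a point of the building of $G$. Fix an integer $r\geq0$, and consider the product of Moy--Prasad groups
\[
U_x=G_{x,r+}\times H_{x,r+}.
\]
An apartment of $\B$ has coordinates in which the walls are given by $x_i\pm x_j\in\Z$ and $2x_i\in\Z$. The lattice function on $Fv$ has its jumps in $\frac12\Z$. Hence, for every affine root $\psi$ of $G$ or $H$ that is not constant on the apartment, the set $\{\psi=r\}$ is a wall.

It follows that $U_x$ is a fixed group $U_\Delta$ for $x$ in an open simplex $\Delta$. This group is the product of the groups at the vertices of $\Delta$, and $U_{\Delta'}$ is normal in $U_\Delta$ for each face $\Delta'$. Next, let $z$ lie in the smallest convex subcomplex containing $x$ and $y$. In an apartment through $x$ and $y$, the inequality $\psi(z)>r$ forces $\psi(x)>r$ or $\psi(y)>r$. Factoring $U_z$ according to the sign of $\psi(y)-\psi(x)$, we get $U_z\subset U_xU_y$.

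So Theorem \ref{MS} applies to the idempotents $e_\Delta=e_{U_\Delta}$ on $\Pi$. Put $\Pi_r=\sum_{x\in\B}e_x\Pi$. These $H$-submodules increase with $r$, and their union is $\Pi$. Each has a resolution by the finitely generated projective $H$-modules
\[
C_i=\bigoplus_{\Delta\in H\backslash\B,\ \dim\Delta=i}\ind_{H_\Delta}^H(e_\Delta\Pi).
\]
Therefore $\sum_i(-1)^i\dim\Ext^i_H(\Pi_r,\C)$ is equal to
\begin{equation}\label{Ir}
I_r(\tpi,\tsi)=\sum_{\Delta\in H\backslash\B}\frac{(-1)^{\dim\Delta}}{\vol(H_\Delta)}\int_{H_\Delta}\tr(h\mid e_\Delta\Pi)\,dh .
\end{equation}

\subsection{The multiplicity as an Euler characteristic}
Let $\mathfrak m$ be the maximal ideal of the Bernstein centre of $H$ that kills the trivial representation. Let $\mathcal C$ be the category of representations of $H$ of finite length that are killed by a power of $\mathfrak m$.

Let $\delta$ be the modulus of a minimal parabolic subgroup. The exponents of the unnormalized Jacquet modules of any $\rho\in\mathcal C$ are restrictions of the characters $\delta^{1/2}\cdot w(\delta)^{-1/2}$, with $w$ in the Weyl group. These have absolute value at most $1$ on the contracting cone. By Casselman's description of their asymptotics, the matrix coefficients of $\rho$ are $O\big((1+\log\|h\|)^d\big)$ for some $d$.

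\begin{lemma}\label{lifting}
Let $\rho\to\rho'$ be a surjection in $\mathcal C$. Then every $H$-map $\Pi_r\to\rho'$ is induced by an $H$-map $\Pi\to\rho$.
\end{lemma}

\begin{proof}
Suppose we are given maps $\lambda_\Delta\in\Hom_{H_\Delta}(e_\Delta\Pi,\rho)$ for $\Delta\in H\backslash\B$. For $y\in\Pi$ and $y'\in\rho^\vee$, consider
\begin{equation}\label{period}
\sum_{\Delta\in H\backslash\B}\frac{(-1)^{\dim\Delta}}{\vol(H_\Delta)}\int_H\big\langle\lambda_\Delta(e_\Delta h^{-1}y),\,h^{-1}y'\big\rangle\,dh .
\end{equation}
Since $e_\Delta\Pi$ is finite dimensional, each integrand is a finite sum of products of a matrix coefficient of $\Pi$ with one of $\rho$. The integrals therefore converge absolutely, by \eqref{Xi}. The bilinear form \eqref{period} is $H$-invariant, so it defines an $H$-map $\Pi\to\rho$. This construction is functorial in $\rho$.

Suppose that the $\lambda_\Delta$ are the restrictions of one $H$-map $\lambda:\Pi_r\to\rho$, and that $y\in\Pi_r$. Then \eqref{period} is the absolutely convergent sum
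\[
\sum_{\Delta\subset\B}(-1)^{\dim\Delta}\langle\lambda(e_\Delta y),y'\rangle .
\]
By Theorem \ref{MS}, its partial sum over any sufficiently large finite convex subcomplex equals $\langle\lambda(y),y'\rangle$. So in this case the construction gives an extension of $\lambda$.

Now let $\lambda':\Pi_r\to\rho'$ be given. As $H_\Delta$ is compact, the restriction of $\lambda'$ to $e_\Delta\Pi$ lifts to an $H_\Delta$-map $\lambda_\Delta$ into $\rho$. The resulting map $\Pi\to\rho$ induces $\lambda'$.
\end{proof}

\begin{proposition}\label{euler}
We have $\Ext^i_H(\Pi,\C)=0$ for $i>0$. The sequence $I_r(\tpi,\tsi)$ is nondecreasing, and its limit is $m(\tpi,\tsi)$.
\end{proposition}

\begin{proof}
We first show that $\Ext^i_H(\Pi_r,\rho)=0$ for $\rho\in\mathcal C$, by induction on $i\geq1$. The passage to modules of finite length is similar to an argument of Chan and Savin, for which see \cite{Pr}.

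A class in $\Ext^i_H(\Pi_r,\rho)$ is given by a map to $\rho$ from a submodule of $C_{i-1}$. The pushout $Y$ is finitely generated and contains $\rho$, and the class vanishes in $\Ext^i_H(\Pi_r,Y)$. For each compact open subgroup $K$, the space $Y^K$ is a finite module over the Bernstein centre, and $Y$ lies in finitely many blocks. So the Artin--Rees lemma gives $\mathfrak m^jY\cap\rho=0$ for some $j$. Thus $\rho$ embeds in $\rho_1=Y/\mathfrak m^jY\in\mathcal C$, and the class vanishes in $\Ext^i_H(\Pi_r,\rho_1)$. But the map
\[
\Ext^i_H(\Pi_r,\rho)\to\Ext^i_H(\Pi_r,\rho_1)
\]
is injective. For $i=1$ this follows from Lemma \ref{lifting}, applied to $\rho_1\to\rho_1/\rho$, and for $i>1$ it follows from the induction hypothesis. So the class is zero.

Hence $I_r(\tpi,\tsi)=\dim\Hom_H(\Pi_r,\C)$. The space $\Hom_H(\Pi,\C)$ is the inverse limit of the spaces $\Hom_H(\Pi_r,\C)$, and by Lemma \ref{lifting} it maps onto each of them. This gives the second assertion. For the first, note that $\Ext^i_H(-,\C)$ is dual to smooth homology, which commutes with directed unions.
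\end{proof}

\subsection{Comparison with the linear groups}

\begin{lemma}\label{vanish}
The sum \eqref{Ir} is unchanged if each integral is taken over $H_\Delta^\flat$ only.
\end{lemma}

\begin{proof}
Write \eqref{Ir} as $\int_Hf(h)\,dh$, where $f\in C_c^\infty(H)$ is the evident sum of functions supported on the $H_\Delta$. By the Weyl integration formula, it is enough to show that the orbital integral of $f$ vanishes at every strongly regular compact $t\in H\setminus H^\flat$.

Let $T$ be the centralizer of $t$ in $H$, and take $X,X^*\subset W$ as in \eqref{decomp}. Let $z\in T$ act by $\varpi$ on $X$, by $\varpi^{-1}$ on $X^*$, and trivially on $V_0$. Let $\Gamma_1$ be a discrete cocompact torsion free subgroup of $\{t'\in T:\det(t'\mid X)\in\OO^\times\}$. Then $\Gamma=\Gamma_1\times z^\Z$ is discrete and cocompact in $T$, and acts freely on the simplices of $\B$. Unfolding the integral gives
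\begin{equation}\label{orb}
\int_{\Gamma\backslash H}f(h^{-1}th)\,dh=\sum_{\Delta\in\Gamma\backslash\B^t}(-1)^{\dim\Delta}\,\tr(t\mid e_\Delta\Pi).
\end{equation}
The sum is finite, because the orbital integrals of the characteristic functions of the $H_\Delta$ converge. It is the integral of the function $\phi(x)=\tr(t\mid\Pi^{U_x})$ over the compact polyhedron $\Gamma\backslash\B^t$, with respect to the combinatorial Euler characteristic.

A lattice function $x$ fixed by $t$ splits along \eqref{decomp}. For $a\in\R$, let $x+a\in\B^t$ be obtained by shifting its component on $X$ by $a$ and its component on $X^*$ by $-a$. The group $G_{x+a,r+}\cap M_t$ does not depend on $a$. For small $a$, the group $G_{x,r+}$ is normal in $G_{x+a,r+}$. The same holds for $H$. Applying Lemma \ref{trace} to $\tpi$ and to $\tsi^\vee$, we find that $a\mapsto\phi(x+a)$ is locally constant, and hence constant.

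Let $b(x)$ be the logarithmic volume of the component of $x$ on $X$. This function is piecewise affine and $\Gamma_1$-invariant, and we may normalize it so that $b(x+a)=b(x)+a$. The element $z$ acts on $\B^t$ as a shift by $\pm1$. We obtain a piecewise linear isomorphism
\[
\Gamma\backslash\B^t\cong\big(\Gamma_1\backslash b^{-1}(0)\big)\times\R/\Z ,
\]
under which $\phi$ depends only on the first factor. The circle has Euler characteristic $0$, so \eqref{orb} vanishes.
\end{proof}

\begin{theorem}\label{comparison}
Suppose that $\theta_{\tpi}=\sum a_i\theta_{\pi_i}$ and $\theta_{\tsi}=\sum b_j\theta_{\sigma_j}$, where $\pi_i$ and $\sigma_j$ are tempered representations of $G$ and $H$ of finite length. Then
\[
m(\tpi,\tsi)=\sum_{i,j}a_ib_j\,m(\pi_i,\sigma_j).
\]
\end{theorem}

\begin{proof}
Let $h\in H_\Delta^\flat$, and put $U=G_{\Delta,r+}$ and $U'=H_{\Delta,r+}$. We compute the action of $h$ on $\Pi$ using the lift $\eps(h)$. Proposition \ref{section} gives
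\[
\tr(h\mid e_\Delta\Pi)=\frac{\theta_{\tpi}(1_{hU})}{\vol(U)}\cdot\frac{\theta_{\tsi}(1_{h^{-1}U'})}{\vol(U')}.
\]
By Lemma \ref{vanish}, $I_r(\tpi,\tsi)$ is therefore a bilinear function of $(\theta_{\tpi},\theta_{\tsi})$, and this function is the same for the cover as for $N=1$. Hence $I_r(\tpi,\tsi)=\sum a_ib_jI_r(\pi_i,\sigma_j)$. Now let $r\to\infty$, and apply Proposition \ref{euler} to each term. The numbers $m(\pi_i,\sigma_j)$ are finite by multiplicity one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The vanishing of Ext is contained in Proposition \ref{euler}. By Proposition \ref{linearize}, there are expansions as in Theorem \ref{comparison} with $\pi_i$ and $\sigma_j$ irreducible. In particular $m(\tpi,\tsi)$ is finite.

Let $T\in\mathcal T$ and $t\in T$. By \eqref{tori}, $G^\flat$ is a neighbourhood of $t$, and $\eps(tu)=\eps(t)u$ for $u$ near $1$. So the characters of $\tpi$ and $\tsi^\vee$ have local expansions at $\eps(t)$, and for $t$ in general position
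\[
c_{\tpi}(\eps(t))=\sum a_i\,c_{\pi_i}(t),\qquad c_{\tsi^\vee}(\eps(t))=\sum b_j\,c_{\sigma_j^\vee}(t).
\]
The product $c_{\tpi}(\tilde t)c_{\tsi^\vee}(\tilde t)$ does not depend on the lift $\tilde t$. Thus \eqref{formula} follows from Theorem \ref{comparison} and Waldspurger's formula for the pairs $(\pi_i,\sigma_j)$.
\end{proof}

\section{Correspondence of supercuspidal representations}\label{corr}

From now on we assume that $2N$ divides $q-1$. In this section $V$ may be any quadratic space other than a hyperbolic plane, so the results apply to $H$ as well. If $G$ is compact, then $G=G_L$ for some $L$ and surjectivity will be obvious.

By the theorem of Stevens \cite{St} (see also \cite[Theorem A]{KS}), every irreducible supercuspidal representation of $G$ has the form $\pi=\ind_J^G\lambda$, with $J$ compact and open and $\lambda$ irreducible.

\begin{lemma}\label{support}
The character of $\lambda$ vanishes on $J\setminus J^\flat$.
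\end{lemma}

\begin{proof}
Let $t\in J\setminus J^\flat$, and let $R$ be the unipotent radical of the parabolic subgroup stabilizing the space $X$ of \eqref{decomp}. Apply Lemma \ref{trace} with $U=J\cap R$ and $U'=U\cap\ker\lambda$. This gives $\tr\,\lambda(t)=\tr(t\mid\lambda^{J\cap R})$. By Mackey's formula, $\lambda^{J\cap R}$ is a direct summand of the space $\pi_R$, which is zero.
\end{proof}

\begin{proposition}\label{inject}
For each irreducible supercuspidal representation $\pi$ of $G$ there is a unique irreducible genuine representation $\tpi$ of $\tG$ such that $\tpi\circ s_L\cong\pi|_{G_L}$ for all lattices $L$. It is supercuspidal, and $\theta_{\tpi}=\theta_\pi$. The map $\pi\mapsto\tpi$ is injective and commutes with twisting by characters of $G$.
\end{proposition}

\begin{proof}
Choose a lattice $L_0$ stable under $J$. Let $\tilde\lambda$ be the genuine representation of $\widetilde J$ with $\tilde\lambda\circ s_{L_0}=\lambda$, and put $\tpi=\ind_{\widetilde J}^{\tG}\tilde\lambda$. For any lattice $L$, Mackey's formula gives
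\[
\tpi\circ s_L=\bigoplus_{g\in G_L\backslash G/J}\Ind_{G_L\cap gJg^{-1}}^{G_L}\big({}^g\tilde\lambda\circ s_L\big).
\]
We have ${}^g\tilde\lambda\circ s_{gL_0}={}^g\lambda$. On $G_L\cap gJg^{-1}$, the splittings $s_L$ and $s_{gL_0}$ differ by a character. By Proposition \ref{section}(3), this character is $1$ on residually elliptic elements. By Lemma \ref{support}, twisting by it does not change the character of ${}^g\lambda$. So ${}^g\tilde\lambda\circ s_L\cong{}^g\lambda$ on this group, and $\tpi\circ s_L\cong\pi|_{G_L}$. This also gives $\theta_{\tpi}=\theta_\pi$.

In particular $\tpi$ is admissible. It is unitary, and
\[
{\rm End}_{\tG}(\tpi)=\Hom_{\widetilde J}(\tilde\lambda,\tpi)\cong\Hom_J(\lambda,\pi)=\C .
\]
Hence $\tpi$ is irreducible. It has a compactly supported matrix coefficient, so it is supercuspidal.

Any irreducible genuine representation with the stated property contains $\tilde\lambda$, and is therefore isomorphic to $\tpi$. This proves uniqueness, from which compatibility with twisting follows. If $\pi'$ has the same image as $\pi$, then $\pi'$ contains $\lambda$, so $\pi'\cong\pi$.
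\end{proof}

For surjectivity we need three facts about types, which we state in the notation of \cite{KS}. A skew semisimple character $\vartheta$ is a character of an open pro-$p$ subgroup $H^1(\beta,\Lambda)$ of $G$. Here $\beta$ lies in the Lie algebra of $G$, and $\Lambda$ is a self-dual lattice sequence with stabilizer $P(\Lambda)$. Attached to these data are the centralizer $G_E$ of $\beta$, a parahoric subgroup $P^\circ(\Lambda_E)$ of $G_E$, subgroups $J^1\subset J\subset P(\Lambda)$, and a representation $\kappa$ of $J$, called a $\beta$-extension.

We say that $\vartheta$ is minimal in a representation if it occurs there, and if $P^\circ(\Lambda_E)$ is minimal under inclusion among the parahoric subgroups of all the skew semisimple characters that occur there.

\begin{enumerate}
\item[(T1)] Let $\ell\neq p$. Every irreducible cuspidal $\overline{\mathbb F}_\ell$-representation of $G$ contains a skew semisimple character. If $\vartheta$ is minimal in it, then $G_E$ has compact centre and $P^\circ(\Lambda_E)$ is a maximal parahoric subgroup of $G_E$. This is what is shown in the proof of the exhaustion theorem \cite[Theorem A]{KS}.
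\item[(T2)] A smooth complex representation of $P(\Lambda)$ that contains $\vartheta$ contains $\kappa\otimes\tau$ for some irreducible representation $\tau$ of $J/J^1$. If $\tau$ is not cuspidal, then it also contains a skew semisimple character for a pair $(\beta,\Lambda')$ with $P^\circ(\Lambda'_E)\subsetneq P^\circ(\Lambda_E)$. See \cite[Lemma 7.4]{St}; taking $\Lambda'$ with $P(\Lambda')\subset P(\Lambda)$, this is a statement about the compact group $P(\Lambda)$.
\item[(T3)] If $G_E$ has compact centre, $P^\circ(\Lambda_E)$ is maximal and $\tau$ is cuspidal, then $\ind_J^G(\kappa\otimes\tau)$ is irreducible and supercuspidal \cite[Theorem A]{KS}.
\end{enumerate}

\begin{proposition}\label{surject}
If $N$ is a power of a prime $\ell$, then every irreducible genuine supercuspidal representation $\Omega$ of $\tG$ is of the form $\tpi$.
\end{proposition}

\begin{proof}
Identify $\C$ with $\overline{\Q}_\ell$. The centre of $G$ is compact, so matrix coefficients embed $\Omega$ in $C_c^\infty(\tG,\overline{\Q}_\ell)$. The functions in $\Omega$ with values in $\overline{\Z}_\ell$ form a stable lattice $\Omega_0$. Let $\overline\Omega=\Omega_0\otimes\overline{\mathbb F}_\ell$. Roots of unity of $\ell$-power order reduce to $1$, so $\overline\Omega$ is a nonzero smooth representation of the linear group $G$.

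Let $R$ be the unipotent radical of a proper parabolic subgroup. Each vector of $\Omega_0$ is killed by $e_U$ for some compact subgroup $U\subset R$, and $e_U$ preserves $\Omega_0$. So $\overline\Omega_R=0$, and all irreducible subquotients of $\overline\Omega$ are cuspidal. The idempotent of a character of a pro-$p$ group also preserves $\Omega_0$. Hence a skew semisimple character occurs in $\Omega$ if and only if its reduction occurs in an irreducible subquotient of $\overline\Omega$.

By (T1), $\Omega$ contains a skew semisimple character. Choose one, $\vartheta$, that is minimal in $\Omega$. Its reduction is minimal in any irreducible subquotient of $\overline\Omega$ that contains it. By (T1) again, $G_E$ has compact centre and $P^\circ(\Lambda_E)$ is maximal.

Put $L=\Lambda(0)$, and apply (T2) to the representation $\Omega\circ s_L$ of $P(\Lambda)$. It contains some $\lambda=\kappa\otimes\tau$, and $\tau$ is cuspidal by the minimality of $\vartheta$. By (T3), $\pi=\ind_J^G\lambda$ is irreducible and supercuspidal. Since $\Omega$ contains $\tilde\lambda$, it is isomorphic to $\tpi$.
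\end{proof}

\begin{remark}
The proofs of Proposition \ref{section}(3), of Lemma \ref{trace} and of the results of this section apply without change to $\Sp(V)\subset\SL(V)$. Take $N=2$ and $q\equiv1\bmod4$. We get a bijection between the supercuspidal representations of $\Sp_{2m}(F)$ and the genuine supercuspidal representations of its twofold cover, which preserves the restriction to every maximal compact subgroup. For these fields, this confirms the exhaustion expected at the end of \cite[\S8]{PP}.
\end{remark}

\section{Restriction of supercuspidal and induced representations}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) is Propositions \ref{inject} and \ref{surject}. Since $\theta_{\tpi}=\theta_\pi$ and $\theta_{\tsi}=\theta_\sigma$, Theorem \ref{comparison} gives $m(\tpi,\tsi)=m(\pi,\sigma)$. The rest of part (2) then follows from \cite{W3,W4}.

For part (3), let $MR$ be a parabolic subgroup with $M=\GL(X)\times\SO(V_0)$. The two factors of $M$ lie in $\SL(X\oplus X^*)$ and $\SL(V_0)$. These groups are perfect, so their inverse images commute. By Proposition \ref{section}(3), the section $\eps$ on $M^\flat$ is the product of the sections on the two factors.

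Let $m\in M$ and $u\in R$. Then $mu\in G^\flat$ if and only if $m\in M^\flat$, because the two elements have the same characteristic polynomial. In that case $u$ lies in a compact subgroup of $R$ normalized by $m$, so $\eps(mu)=\eps(m)u$ by Proposition \ref{section}(2). Since $\eps$ commutes with conjugation, the usual computation of an induced character gives
\[
\theta_{\tilde\tau\rtimes\tpi_0}(f)=(\theta_{\tilde\tau}\otimes\theta_{\tpi_0})(f_M),\qquad f\in C_c^\infty(G^\flat),
\]
where $f_M$ is the constant term of $f$ on the linear group.

By Proposition \ref{linearize}, we have $\theta_{\tilde\tau}=\sum a_i\theta_{\tau_i}$, with $\tau_i$ irreducible tempered representations of $\GL(X)$. Therefore $\theta_{\tilde\tau\rtimes\tpi_0}=\sum a_i\theta_{\tau_i\rtimes\pi_0}$. The coefficient of the regular nilpotent orbit in the expansion of a character at $1$ is the dimension of the space of Whittaker functionals; for covers this is proved in \cite{Pat1}. Each $\tau_i$ is generic, so $\sum a_i=w(\tilde\tau)$.

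In the same way, $\theta_{\tilde\tau'\rtimes\tsi_0}=\sum b_j\theta_{\tau'_j\rtimes\sigma_0}$ with $\sum b_j=w(\tilde\tau')$. By \cite[\S1.3]{MW}, we have $m(\tau_i\rtimes\pi_0,\tau'_j\rtimes\sigma_0)=m(\pi_0,\sigma_0)$ for all $i$ and $j$. Theorem \ref{comparison} now gives the formula.
\end{proof}

\begin{corollary}\label{ps}
Suppose that $V$ and $W$ are split, and put $N'=N/\gcd(N,2)$. For any genuine unitary principal series $\tpi$ of $\tG$ and $\tsi$ of $\tH$,
\[
m(\tpi,\tsi)=N'^{\,n-1}.
\]
\end{corollary}

\begin{proof}
Take $X$ and $X'$ maximal isotropic. Then $\dim X+\dim X'=n-1$, the groups $\SO(V_0)$ and $\SO(W_0)$ are trivial, and $m(\pi_0,\sigma_0)=1$. By \eqref{comm}, the commutator on the cover of the diagonal torus of $\GL(X)$ is $\prod(a_i,b_i)_N^2$. So the irreducible genuine representations of this cover have dimension $N'^{\,\dim X}$. This is also the Whittaker dimension of the principal series of $\widetilde{\GL}(X)$ induced from any of them. Now sum the formula of Theorem \ref{thm2}(3) over the irreducible summands.
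\end{proof}

\section{The twofold cover of $\GSpin$}\label{gspin}

Assume that $n\geq5$ and that $8$ divides $q-1$, and take $N=4$. The map $\GSpin(V)\to G$ is surjective on $F$-points, with central kernel $F^\times$. Let $\nu:\GSpin(V)\to F^\times$ be the spinor norm. On the central $F^\times$ it is the squaring map. So each of the four characters $\eta$ of $F^\times/F^{\times2}$ gives characters of $G$ and $H$, which we again call $\eta$.

A hyperbolic plane in $V$ gives a decomposition $\GSpin(V)=\Spin(V)\rtimes F^\times$. In it, $a\in F^\times$ has spinor norm $a$ and maps to ${\rm diag}(a,1,\dots,1,a^{-1})$. Over this torus, $\tG$ is given by the cocycle $(a,b)_4^{\pm1}$. Let $D$ be the extension of $F^\times$ by $\mu_4$ with the inverse cocycle. We define $\widetilde{\GSpin}(V)$ as the Baer sum of the pullback of $\tG$ and the pullback of $D$ along $\nu$. The same recipe defines $\widetilde{\GSpin}(W)$, as a subgroup.

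The map $\Spin(V)\to\SL(V)$ has Dynkin index $2$. So over $\Spin(V)$ our extension comes from the twofold metaplectic cover $\widetilde{\Spin}(V)$; compare \cite{BD,BFG}. By construction it splits over the second factor $F^\times$. Thus, apart from the enlargement of $\mu_2$ to $\mu_4$, which does not affect genuine representations,
\[
\widetilde{\GSpin}(V)=\widetilde{\Spin}(V)\rtimes F^\times .
\]
This is the analogue of the cover of $\GL_2(F)$ used in \cite{PP}.

The commutator of $D$ is the quadratic Hilbert symbol, and its cocycle is trivial on $F^{\times2}\times F^{\times2}$. So $D$ is a Heisenberg group in the sense of \cite[\S4]{PP}, with centre $F^{\times2}\times\mu_4$. In particular, the central $F^\times$ of $\GSpin(V)$ lifts to a central subgroup of the cover. Let $\mathcal H$ be the irreducible genuine representation of $D$ that is trivial on $F^{\times2}$. It is unitary of dimension $2$, and
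\[
\mathcal H\otimes\mathcal H^\vee=\bigoplus_\eta\eta .
\]

If $\tpi$ is a genuine representation of $\tG$, then $\tpi\otimes\mathcal H$ is a genuine representation of $\widetilde{\GSpin}(V)$ that is trivial on the central $F^\times$. For genuine $\tpi$ and $\tsi$ we get
\begin{equation}\label{four}
m(\tpi\otimes\mathcal H,\ \tsi\otimes\mathcal H)=\sum_\eta m(\tpi,\tsi\otimes\eta).
\end{equation}
Likewise, ${\rm End}(\tpi\otimes\mathcal H)=\bigoplus_\eta\Hom_{\tG}(\tpi,\tpi\otimes\eta)$. So if $\tpi$ is irreducible and unitary, then $\tpi\otimes\mathcal H$ is a direct sum of at most $4$ irreducible representations.

Let $\varphi$ be a parameter for $G$ whose Vogan packet $\bigsqcup_\alpha\Pi_\varphi(V_\alpha)$ consists of supercuspidal representations. In even dimension we count representations up to conjugation by the full orthogonal group, which does not affect the multiplicities. Define
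\begin{equation}\label{packet}
\Omega_\varphi(V_\alpha)=\bigoplus_{\pi\in\Pi_\varphi(V_\alpha)}\tpi\otimes\mathcal H ,
\end{equation}
and define $\Omega_{\varphi'}(W_\alpha)$ in the same way. If $\varphi$ is not equivalent to a nontrivial quadratic twist of itself, the summands in \eqref{packet} are irreducible and pairwise distinct.

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) The representation $\Omega\otimes\mathcal H^\vee$ descends to an admissible genuine representation of $\tG$ with compactly supported matrix coefficients. By Proposition \ref{surject}, it has a direct summand of the form $\tpi$. So $\Omega$ is a summand of $\tpi\otimes\mathcal H$. Similarly, $\Omega'$ is a summand of some $\tsi\otimes\mathcal H$. By Theorem \ref{thm2}(2), each of the four terms on the right of \eqref{four} is at most $1$.

(2) By \eqref{four}, Proposition \ref{inject} and Theorem \ref{thm2}(2), the sum in question is
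\[
\sum_\eta\ \sum_\alpha\ \sum_{\pi\in\Pi_\varphi(V_\alpha)}\ \sum_{\sigma\in\Pi_{\varphi'}(W_\alpha)}m(\pi,\sigma\otimes\eta).
\]
For fixed $\eta$, the representations $\sigma\otimes\eta$ form the Vogan packet of $\varphi'\otimes\eta$. By \cite{W4}, each $\eta$ therefore contributes exactly $1$.

(3) Let $\tpi$ and $\tsi$ be unitary principal series whose inducing data are fixed by no nontrivial element of the Weyl group. They are irreducible, by the geometric lemma. By Corollary \ref{ps}, the right side of \eqref{four} equals $4\cdot2^{n-1}$. The left side is a sum over at most $16$ pairs of irreducible summands. One of these pairs has multiplicity at least $2^{n-3}$.
\end{proof}

\begin{thebibliography}{AGRS}

\bibitem[AGRS]{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010).

\bibitem[ADK]{ADK} E.~Arbarello, C.~De Concini and V.~Kac, \emph{The infinite wedge representation and the reciprocity law for algebraic curves}, Proc. Sympos. Pure Math. 49 (1989).

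\bibitem[Art]{Art} J.~Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloq. Publ. 61 (2013).

\bibitem[Ato]{Ato} H.~Atobe, \emph{The local theta correspondence and the local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case}, Math. Ann. 371 (2018).

\bibitem[BS]{BS} P.~Broussous and S.~Stevens, \emph{Buildings of classical groups and centralizers of Lie algebra elements}, J. Lie Theory 19 (2009).

\bibitem[BD]{BD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001).

\bibitem[BFG]{BFG} D.~Bump, S.~Friedberg and D.~Ginzburg, \emph{Small representations for odd orthogonal groups}, Int. Math. Res. Not. (2003).

\bibitem[Ch]{Ch} R.~Chen, \emph{Ext-analogues of Gan--Gross--Prasad models vanish for tempered representations}, arXiv:2303.12619.

\bibitem[GGP]{GGP} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

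\bibitem[GP]{GP} B.~Gross and D.~Prasad, \emph{On the decomposition of a representation of $\SO_n$ when restricted to $\SO_{n-1}$}, Canad. J. Math. 44 (1992).

\bibitem[HW]{HW} T.~Howard and M.~Weissman, \emph{Depth zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009).

\bibitem[II]{II} A.~Ichino and T.~Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. 19 (2010).

\bibitem[Kaz]{Kaz} D.~Kazhdan, \emph{Cuspidal geometry of $p$-adic groups}, J. Analyse Math. 47 (1986).

\bibitem[KP]{KP} D.~Kazhdan and S.~J.~Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).

\bibitem[KS]{KS} R.~Kurinczuk and S.~Stevens, \emph{Cuspidal $\ell$-modular representations of $p$-adic classical groups}, J. Reine Angew. Math. 764 (2020); arXiv:1509.02212.

\bibitem[LM]{LM} H.~Y.~Loke and J.-J.~Ma, \emph{Local theta correspondences between supercuspidal representations}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

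\bibitem[Man]{Man} D.~Manderscheid, \emph{On the supercuspidal representations of $\SL_2$ and its two-fold cover I}, Math. Ann. 266 (1984).

\bibitem[MS]{MS} R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010); arXiv:0902.4856.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque 347 (2012).

\bibitem[Pat1]{Pat1} S.~P.~Patel, \emph{A theorem of M{\oe}glin and Waldspurger for covering groups}, Pacific J. Math. 273 (2015).

\bibitem[Pat2]{Pat2} S.~P.~Patel, \emph{Branching laws for the metaplectic cover of $\GL_2$}, arXiv:1503.07337.

\bibitem[PP]{PP} S.~P.~Patel and D.~Prasad, \emph{Restriction of representations of metaplectic $\GL_2(F)$ to tori}, arXiv:1701.02515.

\bibitem[Pr]{Pr} D.~Prasad, \emph{Homological aspects of branching laws}, arXiv:2302.03492.

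\bibitem[SS]{SS} P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[St]{St} S.~Stevens, \emph{The supercuspidal representations of $p$-adic classical groups}, Invent. Math. 172 (2008).

\bibitem[W1]{W1} J.-L.~Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compos. Math. 146 (2010).

\bibitem[W2]{W2} J.-L.~Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2\`eme partie: extension aux repr\'esentations temp\'er\'ees}, Ast\'erisque 346 (2012).

\bibitem[W3]{W3} J.-L.~Waldspurger, \emph{Une variante d'un r\'esultat de Aizenbud, Gourevitch, Rallis et Schiffmann}, Ast\'erisque 346 (2012).

\bibitem[W4]{W4} J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque 347 (2012).

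\bibitem[Zou]{Zou} J.~Zou, \emph{Simple type theory for metaplectic covers of $\GL(r)$ over a non-archimedean local field}, arXiv:2308.16143.

\end{thebibliography}

\end{document}
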